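\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DSig}{D_{\Sigma}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\dist}{dist}

\title[Smooth zero sets and extensions]{Smooth zero sets and extensions in expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subseteq\RR^n$ be closed and let $p\in\NN$. We show that $E$ is the zero set of a $C^p$ function definable in $(\RR,+,\cdot,E)$. This settles in general a problem that Miller and Thamrongthanyalak solved for d-minimal structures. Moreover, Whitney's extension theorem holds definably in every expansion of the real field.
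\end{abstract}
\maketitle

\section{Introduction}

Fix an expansion $\R$ of the ordered field of real numbers. The word \emph{definable} refers to $\R$ and allows parameters. We say that $\R$ has the \textbf{zero set property} if, for all $n,p\in\NN$, every closed definable subset of $\RR^n$ is the zero set of a definable $C^p$ function on $\RR^n$. It goes back to Whitney \cite{Whitney} that every closed set is the zero set of a smooth function. However, the usual construction adds up infinitely many bump functions, and there is no reason for the sum to be definable from the set.

The property holds at both ends of the scale of tameness. If $\R$ defines $\ZZ$, then it defines all continuous functions on $\RR^n$, so the classical construction suffices. If $\R$ is o-minimal, the property is due to van den Dries and Miller \cite{DM}. Miller and Thamrongthanyalak \cite{MT} take up the problem for the structures in between. They solve it when $\R$ is \textbf{d-minimal}, that is, when each definable subset of $\RR$ is the union of an open set and finitely many discrete sets. They assume this in all elementarily equivalent structures, which is automatic by a recent theorem of Farris and Hieronymi \cite{FH}.

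Not every structure that avoids $\ZZ$ is d-minimal. Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} construct one that defines a Cantor set, and such a structure has no decomposition of its definable sets into countably many cells. As far as we know, the zero set problem has remained open beyond d-minimality. We show that no hypothesis on $\R$ is needed.

\begin{thm}\label{thm:zero}
Every expansion of the real field has the zero set property.
\end{thm}

The same method gives the extension theorem itself. Let $E\subseteq\RR^n$ be closed, and let $F=(F^\alpha)_{|\alpha|\leq p}$ be a family of real functions on $E$. For $a\in E$, set
\[
T_aF(x):=\sum_{|\alpha|\leq p}\frac{F^\alpha(a)}{\alpha!}(x-a)^\alpha .
\]
A \textbf{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that tends to $0$ at $0$. We call $F$ a \textbf{$C^p$ Whitney field} if for every compact $K\subseteq E$ there is a modulus $\omega$ such that
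\begin{equation}\label{eq:field}
|F^\alpha(a)-\partial^\alpha T_bF(a)|\leq\omega(|a-b|)\,|a-b|^{p-|\alpha|}
\end{equation}
for all $a,b\in K$ and $|\alpha|\leq p$. The field is definable if all its components are.

\begin{thm}[Extension theorem]\label{thm:ext}
Let $p\leq q$, and let $F$ be a definable $C^p$ Whitney field on a closed set $E\subseteq\RR^n$. Then there is a definable $C^p$ function $f:\RR^n\to\RR$, of class $C^q$ outside $E$, such that $\partial^\alpha f|_E=F^\alpha$ for $|\alpha|\leq p$. If \eqref{eq:field} holds on all of $E$ with a concave modulus $\omega$, then $f$ can be chosen such that its derivatives of order $p$ have a constant multiple of $\omega$ as a modulus of continuity.
\end{thm}

For o-minimal structures, Theorem \ref{thm:ext} is known from work of Kurdyka and Paw\l ucki \cite{KP1,KP2} and Thamrongthanyalak \cite{Tham}, and from Parusi\'nski and Rainer \cite{PR} as regards moduli. We are not aware of an earlier proof for general $p$ even in the d-minimal structure $(\RR,+,\cdot,2^{\ZZ})$.

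Two more classical tools become available in every $\R$. The first is due to Escribano \cite{Escribano} in the o-minimal case. The semialgebraic case of the second is due to Kocel-Cynk, Paw\l ucki and Valette \cite{KPV}.

\begin{thm}[Approximation theorem]\label{thm:approx}
Let $p\leq q$, let $U\subseteq\RR^n$ be open, let $f:U\to\RR$ be definable and $C^p$, and let $\varepsilon:U\to\RR_{>0}$ be definable and continuous. Then there is a definable $C^q$ function $g:U\to\RR$ such that $|\partial^\alpha(f-g)|<\varepsilon$ for $|\alpha|\leq p$.
\end{thm}

\begin{thm}[Regularized distance]\label{thm:dist}
Let $q\in\NN$, let $E\subseteq\RR^n$ be nonempty, closed and definable, and set $d:=\dist(\cdot,E)$. Then there are $C>0$ and a definable $C^q$ function $\delta$ on $\RR^n\setminus E$ such that $\delta\geq d/C$ and $|\partial^\alpha\delta|\leq Cd^{1-|\alpha|}$ for $|\alpha|\leq q$.
\end{thm}

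Our starting point is the treatment in \cite{FH} of sets with infinitely many components. Farris and Hieronymi exhaust such a set by a definable sequence of simpler pieces. Each piece degenerates only over a nowhere dense set, and a Baire category argument discards all these sets at once. What remains is an increasing union of finite stacks of graphs, which they call a grid. They also obtain their uniform bound by rescaling the members of a family and packing them into a single definable set. We use both devices in Section \ref{section:grids}, with the strong Baire category theorem of \cite{FHW} in place of d-minimality.

From grids we build \textbf{gauges} in Section \ref{section:gauges}. A gauge is a function that vanishes on a prescribed nowhere dense set and satisfies the estimates of a regularized distance. It may vanish on a larger set, but every ball contains a point at which its value is at least a fixed fraction of the radius. In Section \ref{section:main} we displace a gauge in finitely many directions, so that every point is well away from the zeros of some copy. This gives a \emph{finite} definable partition of unity that does the work of Whitney's cubes (Theorem \ref{thm:main}). We compare this with the o-minimal proofs in Section \ref{section:compare}.

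\section{Preliminaries}

\subsection{Notation}
A ball is an open Euclidean ball, and $B(x,\rho)$ is the one with center $x$ and radius $\rho$. For $A\subseteq\RR^n$ we write $\cl(A)$ for the closure and $\fr(A)$ for $\cl(A)\setminus A$. The map $\pi:\RR^n\to\RR^{n-1}$ forgets the last coordinate, and $A_x:=\{y : (x,y)\in A\}$. The distance to the empty set is $\infty$, and $1/\infty=0$. The letter $C$ denotes positive constants that can change from line to line. They may depend on the sets and functions that have been fixed, but never on the point at which an estimate is made.

\begin{lem}\label{lem:recip}
Let $u$ be a positive $C^q$ function near $x\in\RR^n$, and let $w:=1/u$.
\begin{enumerate}
\item If $0<s\leq u(x)$ and $|\partial^\alpha u(x)|\leq As^{1-|\alpha|}$ for $1\leq|\alpha|\leq q$, then $|\partial^\alpha w(x)|\leq Cs^{-1-|\alpha|}$ for $|\alpha|\leq q$.
\item If $|\partial^\alpha w(x)|\leq Aw(x)^{1+|\alpha|}$ for $1\leq|\alpha|\leq q$, then $|\partial^\alpha u(x)|\leq Cu(x)^{1-|\alpha|}$ for $|\alpha|\leq q$.
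\end{enumerate}
Here $C$ depends only on $A$, $n$ and $q$.
\end{lem}
\begin{proof}
The derivative $\partial^\alpha(1/u)$ is a universal linear combination of terms $u^{-1-k}\,\partial^{\alpha_1}u\cdots\partial^{\alpha_k}u$, where the $\alpha_j$ are nonzero and add up to $\alpha$. This gives (1). For (2), exchange $u$ and $w$ in this formula.
\end{proof}

\subsection{$\DSig$ sets and sequence sets}
A set is $\DSig$ if it is the union of an increasing definable family $(X_s)_{s>0}$ of compact sets.

\begin{fact}\label{fact:tame}
Suppose that $\R$ does not define $\ZZ$.
\begin{enumerate}
\item \textup{(\cite[Theorem D]{FHW})} A $\DSig$ subset of $\RR^n$ with empty interior is nowhere dense.
\item \textup{(\cite[Theorem B]{HW})} Let $r\in\NN$. A continuous definable function on an open set $U\subseteq\RR^n$ is $C^r$ on a dense open definable subset of $U$.
\end{enumerate}
\end{fact}

Both results are stated in the sources for structures that define no dense $\omega$-orderable set. For expansions of the real field, this is equivalent to not defining $\ZZ$; see \cite{H} and \cite[Section 1.2]{HW}.

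As in \cite{FH}, a \textbf{sequence set} is a definable subset of $(0,1]$ that is the range of a sequence starting at $1$ and strictly decreasing to $0$.

\begin{lem}\label{lem:union}
Suppose that $\R$ does not define $\ZZ$. Let $D$ be a sequence set, and let $(A_t)_{t\in D}$ be a definable family of nowhere dense subsets of $\RR^n$. Then $\bigcup_{t\in D}A_t$ is nowhere dense.
\end{lem}
\begin{proof}
For $s>0$, let $X_s$ be the union of the finitely many sets $\cl(A_t)\cap[-s,s]^n$ with $t\geq1/s$. The $X_s$ show that $\bigcup_{t\in D}\cl(A_t)$ is $\DSig$. This union is meager, so Fact \ref{fact:tame}(1) applies.
\end{proof}

The \textbf{open core} of $\R$ is the reduct generated by the open definable sets of all arities.

\begin{fact}[{\cite{MS}}]\label{fact:core}
If every open definable subset of $\RR$ has finitely many connected components, then the open core of $\R$ is o-minimal.
\end{fact}

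\begin{lem}\label{lem:reduce}
It is enough to prove Theorems \ref{thm:zero}--\ref{thm:dist} under the assumption
\begin{equation}\tag{$*$}
\text{$\R$ does not define $\ZZ$, and $\R$ is o-minimal or defines a sequence set.}
\end{equation}
\end{lem}
\begin{proof}
If $\R$ defines $\ZZ$, then it defines every Borel set \cite[37.6]{Kechris}. The four theorems are then the classical ones; see \cite{Whitney}, \cite{Glaeser} and \cite[Chapter VI]{Stein}. So suppose that $\R$ does not define $\ZZ$.

Suppose that some open definable subset of $\RR$ has infinitely many components. After a semialgebraic homeomorphism, it lies in $(0,1)$. The lengths of its components, together with $1$, then form a sequence set.

Otherwise, the open core is o-minimal by Fact \ref{fact:core}. The data in our theorems are closed sets and continuous functions on open or closed sets. Their graphs are locally closed, and a locally closed set $A$ is the difference of the closed sets $\cl(A)$ and $\fr(A)$. Hence the data are definable in the open core, and we can work there.
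\end{proof}

\emph{From now on we assume $(*)$.}

\subsection{Signed functions}
For each $n$ and $r$, fix a finite set $\Sigma$ of unit vectors in $\RR^n$ on which no nonzero homogeneous polynomial of degree less than $r$ vanishes identically. We write $\partial_e$ for the derivative in direction $e$.

\begin{defn}
Let $r\geq1$. A function $h$ on an open subset of $\RR^n$ is \textbf{$r$-signed} if it is $C^r$ and, for each $e\in\Sigma$, the sign of $\partial_e^rh$ is a locally constant function with values in $\{-1,0,1\}$.
\end{defn}

Subtracting a polynomial of degree less than $r$ preserves this property.

\begin{lem}\label{lem:generic}
A continuous definable function $h$ on an open set $U$ is $r$-signed on a dense open definable subset of $U$.
\end{lem}
\begin{proof}
By Fact \ref{fact:tame}(2), we may assume that $h$ is $C^r$. Now remove the boundaries of the finitely many open sets $\{\partial_e^rh>0\}$ and $\{\partial_e^rh<0\}$.
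\end{proof}

The next estimate is a form of a lemma of Gromov \cite{Gromov}. Its use in extension problems is due to Kurdyka and Paw\l ucki \cite{KP1}.

\begin{lem}\label{lem:gromov}
If $h$ is $r$-signed on $B(x,\rho)\subseteq\RR^n$ and $|h|\leq M$, then $|\partial^\alpha h(x)|\leq CM\rho^{-|\alpha|}$ for $|\alpha|<r$, where $C$ depends only on $n$ and $r$.
\end{lem}
\begin{proof}
Let $e\in\Sigma$, and set $k(t):=h(x+t\rho e/2)$ for $t\in[-1,1]$. Let $j<r$. By the mean value theorem for $j$-th differences, each subinterval of length $1/2$ contains a point at which $|k^{(j)}|\leq CM$. The function $k^{(r-1)}$ is monotone. It is bounded by $CM$ at a point of $[-1,-1/2]$ and at a point of $[1/2,1]$, hence on all of $[-1/2,1/2]$. By descending induction and integration, $|k^{(j)}|\leq CM$ on $[-1/2,1/2]$ for all $j<r$.

Thus $|\partial_e^jh(x)|\leq CM\rho^{-j}$ for $e\in\Sigma$. The map $e\mapsto\partial_e^jh(x)$ is a homogeneous polynomial of degree $j$. By the choice of $\Sigma$, its coefficients are fixed linear combinations of its values on $\Sigma$.
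\end{proof}

\subsection{Whitney fields}
Let $F$ be a $C^p$ Whitney field, and let $a,b$ satisfy \eqref{eq:field}. Expanding the polynomial $T_aF-T_bF$ at $a$, we get for all $y\in\RR^n$ and $|\alpha|\leq p$ that
\begin{equation}\label{eq:taylor}
|\partial^\alpha(T_aF-T_bF)(y)|\leq C\,\omega(|a-b|)\,\big(|a-b|+|y-a|\big)^{p-|\alpha|}.
\end{equation}
The following criterion is standard.

\begin{lem}\label{lem:glue}
Let $F$ be a $C^p$ Whitney field on $E$, and let $g$ be $C^p$ on $\RR^n\setminus E$. Suppose that for all $a\in E$ and $|\alpha|\leq p$,
\[
\partial^\alpha(g-T_aF)(x)=o\big(|x-a|^{p-|\alpha|}\big)\quad\text{as $x\to a$ with $x\notin E$.}
\]
Then the function $f$ that equals $F^0$ on $E$ and $g$ elsewhere is $C^p$, and $\partial^\alpha f|_E=F^\alpha$ for $|\alpha|\leq p$.
\end{lem}
\begin{proof}
Let $f^\alpha$ be $F^\alpha$ on $E$ and $\partial^\alpha g$ elsewhere. By the assumption and \eqref{eq:field}, we have $f^\alpha(x)=\partial^\alpha T_aF(x)+o(|x-a|^{p-|\alpha|})$ as $x\to a\in E$. So $f^\alpha$ is continuous at $a$. If $|\alpha|<p$, then $f^\alpha$ is differentiable at $a$, and its partial derivatives there are the corresponding $f^\beta(a)$ with $|\beta|=|\alpha|+1$.
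\end{proof}

\section{Flat sets and grids}\label{section:grids}

In this section, we show that closed nowhere dense definable sets have large holes, and that they lie in the closure of hypersurfaces of a simple kind.

\subsection{Porosity}
The first lemma is closely related to the bound on Assouad dimension of Hieronymi and Miller \cite{HM}. We prove it by packing.

\begin{lem}\label{lem:porous}
Let $A\subseteq\RR^n$ be closed, nowhere dense and definable. Then there is $\eta>0$ such that, for all $\rho>0$, every ball of radius $\rho$ contains a ball of radius $\eta\rho$ that is disjoint from $A$.
\end{lem}
\begin{proof}
Suppose there is no such $\eta$. Then for each $t\in(0,1]$ the set
\[
S_t:=\{(a,\rho)\in\RR^n\times\RR_{>0} : \dist(a+\rho x,A)\leq t\rho\text{ whenever }|x|\leq1\}
\]
is nonempty. It is closed in $\RR^n\times\RR_{>0}$, so $|a|+\rho+1/\rho$ attains its minimum on a nonempty compact subset of $S_t$. Let $(a_t,\rho_t)$ be the lexicographically least point of this subset, and set $A_t:=(A-a_t)/\rho_t$. This is a definable family of nowhere dense sets, and every point of the unit ball is within $t$ of $A_t$.

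If $D$ is a sequence set, then $\bigcup_{t\in D}A_t$ is dense in the unit ball, contrary to Lemma \ref{lem:union}. If $\R$ is o-minimal, then $\{(t,x) : x\in A_t\}$ has dimension at most $n$, while its frontier has dimension at least $n$. This contradicts the frontier inequality \cite[Chapter 4]{vdD}.
\end{proof}

\subsection{Flat sets}
For the rest of this section, let $n\geq2$ and $r\geq1$.

\begin{defn}
A definable set $H\subseteq\RR^n$ is \textbf{$r$-flat} if every point of $H$ lies in an open box $Q$ such that $H\cap Q$ is the graph of an $r$-signed function on $\pi(Q)$ whose gradient has norm less than $n$.
\end{defn}

An $r$-flat set $H$ is locally closed, and $\pi:H\to\RR^{n-1}$ is a local homeomorphism.

\begin{lem}\label{lem:flat}
Let $A\subseteq\RR^n$ be nonempty, closed, nowhere dense and definable. Then $A$ is covered by the closures of finitely many sets, each of which is $r$-flat after a permutation of the coordinates.
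\end{lem}
\begin{proof}
We first cover $A$ by the closures of finitely many definable embedded $C^r$ hypersurfaces.

Suppose that $\R$ is o-minimal. Then $A$ is a finite union of non-open $C^r$ cells \cite[Chapter 7]{vdD}. Given such a cell, let $i$ be the first coordinate in which it is a graph. Its projection to $\RR^i$, multiplied by $\RR^{n-i}$, is a hypersurface containing the cell.

Now suppose that $D$ is a sequence set. Let $g:=\dist(\cdot,A)$, and let $V$ be a dense open definable subset of $\RR^n\setminus A$ on which $g$ is $C^r$. Since $g$ is a distance function, $|\nabla g|=1$ on $V$. Let $N$ be a ball with rational center and radius that meets $A$. Then $g(N)$ is a nondegenerate interval containing $0$, and $g(N\cap V)$ is open and dense in it. Hence $g(N)\setminus g(N\cap V)$ is nowhere dense. There are countably many such $N$, and $D$ is countable. So by the Baire category theorem there is $c>0$ such that $cD$ misses all the sets $g(N)\setminus g(N\cap V)$.

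Set $H:=V\cap g^{-1}(cD)$. Because $cD$ is discrete, $H$ is an embedded $C^r$ hypersurface. For each $N$ as above and all small $t\in D$, we have $ct\in g(N)$ and therefore $ct\in g(N\cap V)$. Thus $H$ meets $N$. It follows that $A\subseteq\cl(H)$.

Finally, let $H$ be any definable embedded $C^r$ hypersurface. For $i\leq n$, let $H_i$ be the set of points of $H$ that lie in an open box in which $H$ is given by expressing $x_i$ as an $r$-signed function of the other coordinates, with gradient of norm less than $n$. Then $H_i$ is definable, and it is $r$-flat once the $i$-th coordinate is moved to the last place. At each point of $H$, some coordinate of the unit normal has absolute value at least $1/\sqrt n$. Near that point, $H$ is a graph in this direction with gradient of norm less than $n$. By Lemma \ref{lem:generic}, the union $H_1\cup\dots\cup H_n$ is dense in $H$.
\end{proof}

\subsection{Constructing grids}
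The next argument is adapted from the proof of the grid decomposition theorem in \cite{FH}.

\begin{lem}\label{lem:grid}
Let $H\subseteq\RR^n$ be $r$-flat. Then $H$ is nowhere dense, and there is a closed nowhere dense definable set $Z\subseteq\RR^{n-1}$ with the following property. For every ball $N\subseteq\RR^{n-1}\setminus Z$, the set $H\cap(N\times\RR)$ is a disjoint union of graphs of $r$-signed, $n$-Lipschitz functions on $N$.
\end{lem}
\begin{proof}
It is enough to obtain graphs of continuous functions, since these agree locally with the functions in the definition of flatness. If $\R$ is o-minimal, take a cell decomposition compatible with $H$, and let $Z$ be the complement of the union of the open cells of the induced decomposition of $\RR^{n-1}$.

Suppose that $D$ is a sequence set. For $t\in D$, set
\[
K_t:=\{w\in H : |w|\leq1/t,\ \dist(w,\fr(H))\geq t\}.
\]
As $H$ is locally closed, the sets $K_t$ are compact and their union is $H$. Each of them is nowhere dense, so $H$ is nowhere dense by Lemma \ref{lem:union}.

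Let $Y_t$ be the boundary of $K_t$ in $H$. It is compact and nowhere dense in $H$. Hence it is a finite union of compact sets, each of which $\pi$ maps homeomorphically onto a nowhere dense subset of $\RR^{n-1}$. By Lemma \ref{lem:union},
\[
Z:=\cl\Big(\bigcup_{t\in D}\pi(Y_t)\Big)
\]
is nowhere dense.

Let $N$ be a ball disjoint from $Z$. Then $K_t\cap(N\times\RR)$ is open in $H$, so its projection to $N$ is a proper local homeomorphism. It is therefore a finite covering, possibly empty, and it is trivial because $N$ is simply connected. Thus $K_t\cap(N\times\RR)$ is a finite disjoint union of graphs of continuous functions on $N$. Each of these graphs is connected and clopen in $H\cap(N\times\RR)$. So any two graphs obtained in this way, for any values of $t$, are equal or disjoint. Together they cover $H\cap(N\times\RR)$.
\end{proof}

We do not claim that these graphs form a definable family, and we will not need this.

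\section{Gauges}\label{section:gauges}

Fix $q\geq1$.

\begin{defn}
A \textbf{gauge} on $\RR^n$ is a continuous definable function $\psi:\RR^n\to[0,\infty)$ for which there are $C,c>0$ such that
\begin{enumerate}
\item[(G1)] on the set $\{\psi>0\}$, the function $\psi$ is $C^q$ and $|\partial^\alpha\psi|\leq C\psi^{1-|\alpha|}$ for $1\leq|\alpha|\leq q$,
\item[(G2)] for all $\rho>0$, every ball of radius $\rho$ contains a point at which $\psi\geq c\rho$.
\end{enumerate}
\end{defn}

A gauge is continuous and has bounded gradient wherever it is nonzero, so it is Lipschitz. By Lemma \ref{lem:recip}, the estimate in (G1) is equivalent to
\begin{equation}\label{eq:G1}
|\partial^\alpha(1/\psi)|\leq C\psi^{-1-|\alpha|}\qquad(1\leq|\alpha|\leq q).
\end{equation}

\begin{lem}\label{lem:combine}
If $\psi_1$ and $\psi_2$ are gauges on $\RR^n$, then there is a gauge that vanishes wherever one of them does.
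\end{lem}
\begin{proof}
Define $\psi$ by $1/\psi=1/\psi_1+1/\psi_2$ where both are positive, and by $\psi=0$ elsewhere. Then
\[
\tfrac12\min(\psi_1,\psi_2)\leq\psi\leq\min(\psi_1,\psi_2).
\]
So $\psi$ is continuous, and \eqref{eq:G1} follows by addition. Since $\psi_1$ is Lipschitz and satisfies (G2), there is $c'>0$ such that each ball of radius $\rho$ contains a ball of radius $c'\rho$ on which $\psi_1\geq c'\rho$. Applying (G2) for $\psi_2$ to the smaller ball gives (G2) for $\psi$.
\end{proof}

\subsection{Constructing gauges}

\begin{prop}\label{prop:gauge}
Let $n\geq1$, and let $A\subseteq\RR^n$ be closed, nowhere dense and definable. Then there is a gauge on $\RR^n$ that vanishes on $A$.
\end{prop}
\begin{proof}
We may assume that $A$ is nonempty, and we use induction on $n$. For $n=1$, let $\psi$ be zero on $A$, and on each component $(a,b)$ of $\RR\setminus A$ set
\[
\frac1{\psi(y)}:=\frac1{y-a}+\frac1{b-y}.
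\]
Then $\psi$ lies between $\dist(\cdot,A)/2$ and $\dist(\cdot,A)$. The estimate \eqref{eq:G1} is clear, and (G2) follows from Lemma \ref{lem:porous}.

Let $n\geq2$ and $r:=q+2$. By Lemmas \ref{lem:flat} and \ref{lem:combine}, it is enough to find a gauge that vanishes on a given $r$-flat set $H$. Let $Z$ be as in Lemma \ref{lem:grid}. By induction, there is a gauge $\psi'$ on $\RR^{n-1}$ that vanishes on $Z$. Let $L'>0$ be a Lipschitz constant for $\psi'$. Consider the open set
\[
\Omega:=\{(x,y)\in\RR^{n-1}\times\RR : \psi'(x)>0,\ (x,y)\notin\cl(H)\}.
\]
For $(x,y)\in\Omega$, let
\[
f(x,y):=\sup\big(H_x\cap(-\infty,y)\big),\qquad g(x,y):=\inf\big(H_x\cap(y,\infty)\big).
\]
Then $-\infty\leq f(x,y)<y<g(x,y)\leq\infty$. Let $\psi$ be zero outside $\Omega$, and on $\Omega$ set
\begin{equation}\label{eq:psi}
\frac1{\psi(x,y)}:=\frac1{\psi'(x)}+\frac1{y-f(x,y)}+\frac1{g(x,y)-y}.
\end{equation}
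This function is definable and vanishes on $H$. We check that it is a gauge.

\medskip\noindent\emph{Condition \textup{(G1)}.}
Let $(x_0,y_0)\in\Omega$, and set $\rho:=\psi'(x_0)/L'$. The ball $N:=B(x_0,\rho)$ is disjoint from $Z$. Let $\mathcal H$ be the set of functions on $N$ given by Lemma \ref{lem:grid}. Their graphs are disjoint and $N$ is connected, so $\mathcal H$ is linearly ordered by pointwise comparison. Let $h\in\mathcal H$ and $x\in B(x_0,\rho/2)$. Lemma \ref{lem:gromov}, applied to $h-h(x)$ on $B(x,\rho/2)$, gives
\begin{equation}\label{eq:sheets}
|\partial^\alpha h(x)|\leq C\rho^{1-|\alpha|}\qquad(1\leq|\alpha|\leq q+1),
\end{equation}
with $C$ depending only on $n$ and $q$.

Let $\mathcal H^-:=\{h\in\mathcal H : h(x_0)<y_0\}$. Choose an open box $Q\subseteq\Omega\cap(N\times\RR)$ around $(x_0,y_0)$. No graph from $\mathcal H$ enters $Q$. Hence for $(x,y)\in Q$ we have $h(x)<y$ if and only if $h\in\mathcal H^-$. So on $Q$,
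\[
f(x,y)=f_0(x):=\sup_{h\in\mathcal H^-}h(x).
\]
If $\mathcal H^-$ is empty, then the second term of \eqref{eq:psi} vanishes on $Q$. Otherwise, choose a nondecreasing sequence in $\mathcal H^-$ that is cofinal. This is possible because evaluation at $x_0$ embeds the order in $\RR$. The sequence converges pointwise to $f_0$. By \eqref{eq:sheets} and the Arzel\`a--Ascoli theorem, $f_0$ is $C^q$ on $B(x_0,\rho/2)$ and satisfies \eqref{eq:sheets} for $1\leq|\alpha|\leq q$.

Set $u(x,y):=y-f_0(x)$ and $s:=\psi(x_0,y_0)$. By \eqref{eq:psi}, we have $s\leq u(x_0,y_0)$ and $s\leq L'\rho$. Therefore $|\partial^\alpha u(x_0,y_0)|\leq Cs^{1-|\alpha|}$ for $1\leq|\alpha|\leq q$. By Lemma \ref{lem:recip}(1),
\[
|\partial^\alpha(1/u)(x_0,y_0)|\leq Cs^{-1-|\alpha|}.
\]
The third term of \eqref{eq:psi} is treated in the same way. The first satisfies the same bound, by \eqref{eq:G1} for $\psi'$ and since $s\leq\psi'(x_0)$. Thus $\psi$ is $C^q$ on $\Omega$ and satisfies \eqref{eq:G1}.

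\medskip\noindent\emph{Continuity.}
Let $(x_1,y_1)\notin\Omega$. If $\psi'(x_1)=0$, then $\psi$ is continuous at $(x_1,y_1)$ because $0\leq\psi(x,y)\leq\psi'(x)$. Otherwise $(x_1,y_1)\in\cl(H)$, and there is a ball $N$ around $x_1$ disjoint from $Z$. Then $(x_1,y_1)$ is a limit of points on graphs of $n$-Lipschitz functions on $N$ that are contained in $H$. So for $(x,y)\in\Omega$ with $x\in N$,
\[
\psi(x,y)\leq\dist(y,H_x)\leq|y-y_1|+n|x-x_1|.
\]

\medskip\noindent\emph{Condition \textup{(G2)}.}
The set $\cl(H)$ is nowhere dense by Lemma \ref{lem:grid}. Let $\eta$ be its constant from Lemma \ref{lem:porous}, and let $c'$ be the constant in (G2) for $\psi'$. A given ball of radius $\rho$ contains a ball $B((x_1,y_1),\eta\rho)$ disjoint from $\cl(H)$. Choose $x\in B(x_1,\eta\rho/2)$ with $\psi'(x)\geq c'\eta\rho/2$. Then $(x,y_1)\in\Omega$ and $\dist(y_1,H_x)\geq\eta\rho/2$. By \eqref{eq:psi}, $\psi(x,y_1)\geq\min(c',1)\,\eta\rho/6$.
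\end{proof}

\section{Main theorem}\label{section:main}

In Whitney's construction, each cube carries a bump function and a marked point. In the following statement, each of finitely many indices carries a whole moving family of marked points. Moreover, these points stay well inside a prescribed dense open set.

\begin{thm}[Finite Whitney partitions]\label{thm:main}
Let $q\geq1$, let $d:\RR^n\to[0,\infty)$ be definable and $1$-Lipschitz, let $U:=\{d>0\}$, and let $V$ be a dense open definable subset of $U$. Then there are $\lambda,C>0$ and, for $i$ in a finite set, definable open sets $U_i\subseteq U$ and definable $C^q$ maps $z_i:U_i\to\RR^n$ and $\varphi_i:U\to[0,1]$ such that
\begin{enumerate}
\item $\sum_i\varphi_i=1$, and the support of $\varphi_i$ in $U$ is contained in $U_i$,
\item $B(z_i(x),\lambda d(x))\subseteq V\cap B(x,d(x)/2)$ for all $x\in U_i$,
\item $|\partial^\alpha\varphi_i|\leq Cd^{-|\alpha|}$ on $U$ and $|\partial^\alpha z_i|\leq Cd^{1-|\alpha|}$ on $U_i$, for $1\leq|\alpha|\leq q$.
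\end{enumerate}
\end{thm}

We postpone the proof and first derive the theorems of the introduction. In each of them we are free to increase $q$. By (1), if $g_i$ is $C^q$ on $U_i$, then $\varphi_ig_i$ extends by zero to a $C^q$ function on $U$.

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Apply Theorem \ref{thm:main} with a set $V$ on which $d$ is $(q+1)$-signed, and set
\[
\delta:=\sum_i\varphi_i\cdot(d\circ z_i).
\]
By (2), $d/2\leq d\circ z_i\leq3d/2$ on $U_i$, so $d/2\leq\delta\leq3d/2$. Lemma \ref{lem:gromov}, applied on the ball in (2), gives $|(\partial^\beta d)(z_i(x))|\leq Cd(x)^{1-|\beta|}$ for $|\beta|\leq q$. The bound on $\partial^\alpha\delta$ now follows from (3) by the chain and product rules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $E\subseteq\RR^n$ be closed and definable. If $E$ is empty, take the constant function $1$. Otherwise, let $\delta$ be as in Theorem \ref{thm:dist} with $q\geq p$. Then $|\partial^\alpha(\delta^{p+1})|\leq Cd^{p+1-|\alpha|}$ for $|\alpha|\leq p$. By Lemma \ref{lem:glue} for the zero field, the extension of $\delta^{p+1}$ by zero is $C^p$. Its zero set is $E$.
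\end{proof}

The other two theorems rest on the following substitute for convolution.

\begin{cor}[Smoothing]\label{cor:smooth}
Let $q$, $d$ and $U$ be as in Theorem \ref{thm:main}, and let $f$ be a continuous definable function on a dense open subset $U'$ of $U$. Then there are a definable $C^q$ function $g:U\to\RR$ and $C>0$ such that
\[
|\partial^\alpha(g-P)(x)|\leq C\,d(x)^{-|\alpha|}\sup_{U'\cap B(x,d(x)/2)}|f-P|
\]
for all $x\in U$, all $|\alpha|\leq q$, and all polynomials $P$ of degree at most $q$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} with a set $V\subseteq U'$ on which $f$ is $(2q+1)$-signed. For $x\in U_i$, set
\[
g_i(x):=\sum_{|\beta|\leq q}\frac{(\partial^\beta f)(z_i(x))}{\beta!}\,(x-z_i(x))^\beta ,
\]
and let $g:=\sum_i\varphi_ig_i$. This function is definable and $C^q$.

Fix $x$ and $P$. Let $M$ be the supremum in the statement, which we may assume to be finite, and let $h:=f-P$. Since $P$ equals its own Taylor polynomial of order $q$ at every point, $g_i-P$ is given by the formula for $g_i$ with $h$ in place of $f$.

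Suppose that $x\in U_i$. The function $h$ is $(2q+1)$-signed on $B(z_i(x),\lambda d(x))$, and by (2) it is bounded there by $M$. Lemma \ref{lem:gromov} gives
\[
|(\partial^\beta h)(z_i(x))|\leq CMd(x)^{-|\beta|}\qquad(|\beta|\leq2q).
\]
Let $|\beta|,|\gamma|\leq q$. By (2), (3) and the chain and product rules, we have at the point $x$ that
\[
\big|\partial^\gamma\big((\partial^\beta h)\circ z_i\big)\big|\leq CMd^{-|\beta|-|\gamma|}
\quad\text{and}\quad
\big|\partial^\gamma\big((\mathrm{id}-z_i)^\beta\big)\big|\leq Cd^{|\beta|-|\gamma|}.
\]
Hence $|\partial^\alpha(g_i-P)(x)|\leq CMd(x)^{-|\alpha|}$ for $|\alpha|\leq q$. None of these constants depends on $x$ or $P$. Since $g-P=\sum_i\varphi_i\cdot(g_i-P)$, the claim follows from (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We may assume that $E$ is nonempty and $q>p$. Let $d:=\dist(\cdot,E)$, and let $U'$ be a dense open definable subset of $\RR^n\setminus E$ on which $d$ is $C^1$. For $y\in U'$, the unique point of $E$ nearest to $y$ is $\nu(y):=y-d(y)\nabla d(y)$. So
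\[
f_0(y):=T_{\nu(y)}F(y)
\]
is a continuous definable function on $U'$. Let $g$ be obtained from $f_0$ by Corollary \ref{cor:smooth}, and let $f$ be $F^0$ on $E$ and $g$ elsewhere.

Let $a\in E$, and let $\omega$ be a modulus as in \eqref{eq:field} for the points of $E$ within distance $5$ of $a$. Let $x\in B(a,1)\setminus E$, and let $b\in E$ be nearest to $x$. For $y\in U'\cap B(x,d(x)/2)$, we have $|y-\nu(y)|\leq3d(x)/2$ and $|\nu(y)-b|\leq3d(x)$. By \eqref{eq:taylor},
\[
|f_0(y)-T_bF(y)|\leq C\omega(3d(x))\,d(x)^p.
\]
Corollary \ref{cor:smooth} with $P=T_bF$ now gives
\begin{equation}\label{eq:ext}
|\partial^\alpha(g-T_bF)(x)|\leq C\omega(3d(x))\,d(x)^{p-|\alpha|}\qquad(|\alpha|\leq q).
\end{equation}
Since $d(x)\leq|x-a|$ and $|a-b|\leq2|x-a|$, we get from \eqref{eq:ext} and \eqref{eq:taylor} that
\[
|\partial^\alpha(g-T_aF)(x)|\leq C\omega(3|x-a|)\,|x-a|^{p-|\alpha|}\qquad(|\alpha|\leq p).
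\]
By Lemma \ref{lem:glue}, $f$ is $C^p$ and has the prescribed derivatives on $E$.

Suppose now that $\omega$ is concave and \eqref{eq:field} holds on all of $E$. Then \eqref{eq:ext} holds for all $x\notin E$ with one constant. Moreover, $\omega(t)/t$ is nonincreasing, so $\omega(kt)\leq k\omega(t)$ for $k\geq1$. Let $|\alpha|=p$ and $x\neq x'$.

If $|x-x'|\geq d(x)/2$, let $b,b'\in E$ be nearest to $x,x'$. Each of $d(x)$, $d(x')$ and $|b-b'|$ is at most $6|x-x'|$. Comparing $\partial^\alpha f(x)$, $F^\alpha(b)$, $F^\alpha(b')$ and $\partial^\alpha f(x')$ by \eqref{eq:ext} and \eqref{eq:field}, we get
\[
|\partial^\alpha f(x)-\partial^\alpha f(x')|\leq C\omega(|x-x'|).
\]
If $|x-x'|<d(x)/2$, then $d\geq|x-x'|$ on the segment from $x$ to $x'$. By \eqref{eq:ext}, the derivatives of $f$ of order $p+1$ are bounded on this segment by $C\omega(|x-x'|)/|x-x'|$. The mean value theorem gives the same estimate.
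\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The constant in Corollary \ref{cor:smooth} depends on $d$. To obtain one constant for all levels of accuracy, we add a variable. Regard $f$ as a function on $U\times\RR_{>0}$ that does not depend on the last coordinate.

Call a ball $N\subseteq U\times\RR_{>0}$ \emph{small} if its radius is at most $1$ and, for every $(x,t)\in N$, each derivative of $f$ of order $p$ has oscillation at most $t\varepsilon(x)$ on $N$. For $w\in\RR^{n+1}$, let $d(w)$ be the supremum of the radii of the small balls centered at $w$, and let $d(w)=0$ if there is none. A ball contained in a small ball is small, so $d$ is $1$-Lipschitz. It is definable, bounded by $1$, and positive exactly on $U\times\RR_{>0}$.

Let $G$ be obtained from $f$ by Corollary \ref{cor:smooth}. Let $w=(x,t)\in U\times\RR_{>0}$, and let $P$ be the Taylor polynomial of $f$ of order $p$ at $w$. By Taylor's theorem, $|f-P|\leq Ct\varepsilon(x)d(w)^p$ on $B(w,d(w)/2)$. Hence for $|\alpha|\leq p$,
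\[
|\partial^\alpha(G-f)(w)|=|\partial^\alpha(G-P)(w)|\leq Ct\varepsilon(x),
\]
where $C$ does not depend on $w$. Take $g:=G(\cdot,t)$ for some $t<1/C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:generic}, we can shrink $V$ so that $d$ is $(q+1)$-signed on $V$. The set $A:=\cl(U)\setminus V$ is closed and nowhere dense. By Proposition \ref{prop:gauge}, there is a gauge $\psi$ that vanishes on $A$. Let $L>0$ be a Lipschitz constant for $\psi$, let $c$ be its constant in (G2), and set $\kappa:=c/192$.

\subsubsection{One bump function}
Let
\[
W:=\{z\in U : \psi(z)>\kappa d(z)\}.
\]
For $z\in W$, the gauge is positive on $B(z,\kappa d(z)/L)$. So this ball is disjoint from $A$, which contains the boundary of $V$, and its center lies in $U\setminus A=V$. Hence
\begin{equation}\label{eq:ballV}
B(z,\kappa d(z)/L)\subseteq V\qquad(z\in W).
\end{equation}
By Lemma \ref{lem:gromov}, applied to $d-d(z)$ on this ball, and by (G1), we have on $W$ that
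\begin{equation}\label{eq:onW}
|\partial^\alpha d|\leq Cd^{1-|\alpha|}\quad\text{and}\quad|\partial^\alpha\psi|\leq Cd^{1-|\alpha|}\qquad(1\leq|\alpha|\leq q).
\end{equation}

Let $\theta:\RR\to[0,1]$ be a semialgebraic $C^q$ function that is $0$ on $(-\infty,2\kappa]$ and $1$ on $[3\kappa,\infty)$. Define $\chi:=\theta(\psi/d)$ on $U$. Its support in $U$ is contained in $W$. It is locally constant outside the set $\{2\kappa d\leq\psi\leq3\kappa d\}$, and on this set \eqref{eq:onW} applies. Thus $\chi$ is $C^q$ on $U$, and
\begin{equation}\label{eq:chi}
|\partial^\alpha\chi|\leq Cd^{-|\alpha|}\qquad(|\alpha|\leq q).
\end{equation}

\subsubsection{Displacements}
For $v\in\RR^n$ with $|v|\leq1/8$, define
\[
\Phi_v(z):=z+d(z)v.
\]
The map $z\mapsto d(z)v$ is a contraction, so $\Phi_v$ is a homeomorphism of $\RR^n$. Let $z_v$ be its inverse, which is definable. If $z=z_v(x)$, then $|x-z|\leq d(z)/8$, and therefore
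\begin{equation}\label{eq:compare}
\tfrac89d(x)\leq d(z)\leq\tfrac87d(x)\quad\text{and}\quad|x-z|\leq\tfrac17d(x).
\end{equation}
In particular, $\Phi_v(U)=U$. Set $U_v:=\Phi_v(W)$.

On $W$, the map $\Phi_v$ is $C^q$. Its differential differs from the identity by at most $1/8$ in norm, and $|\partial^\alpha\Phi_v|\leq Cd^{1-|\alpha|}$ for $1\leq|\alpha|\leq q$ by \eqref{eq:onW}. By the inverse function theorem, $z_v$ is $C^q$ on $U_v$. Given $z\in W$, rescale source and target by the factor $d(z)$. Then the derivatives of $\Phi_v$ at $z$ of orders $1,\dots,q$ and the inverse of its differential are bounded independently of $z$. Hence so are the corresponding derivatives of the inverse map. Scaling back and using \eqref{eq:compare}, we get
\begin{equation}\label{eq:zv}
|\partial^\alpha z_v|\leq Cd^{1-|\alpha|}\text{ on }U_v\qquad(1\leq|\alpha|\leq q).
\end{equation}

Set $\chi_v:=\chi\circ z_v$. The support of $\chi_v$ in $U$ is contained in $U_v$. By \eqref{eq:chi}, \eqref{eq:compare} and \eqref{eq:zv}, the function $\chi_v$ is $C^q$ on $U$ and $|\partial^\alpha\chi_v|\leq Cd^{-|\alpha|}$ for $|\alpha|\leq q$.

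\subsubsection{Finitely many displacements suffice}
Let $\Lambda$ be a finite subset of $\{v : |v|\leq1/8\}$ such that every point of the latter set is within $c/(64L)$ of $\Lambda$. We claim that for every $x\in U$ there is $v\in\Lambda$ with $\chi_v(x)=1$.

By (G2), there is $z'\in B(x,d(x)/16)$ with $\psi(z')\geq cd(x)/16$. Then $v':=(x-z')/d(z')$ has norm at most $1/15$, and $z'=z_{v'}(x)$. Choose $v\in\Lambda$ with $|v-v'|\leq c/(64L)$, and let $z:=z_v(x)$. Then
\[
z'-z=d(z')(v-v')+\big(d(z)-d(z')\big)v.
\]
Since $|v|\leq1/8$ and $d$ is $1$-Lipschitz, it follows that
\[
|z'-z|\leq\tfrac87d(z')|v-v'|\leq2d(x)|v-v'|\leq\frac{c\,d(x)}{32L}.
\]
Thus $\psi(z)\geq cd(x)/32\geq cd(z)/64=3\kappa d(z)$. So $\chi_v(x)=\chi(z)=1$, as claimed.

Therefore $\sum_{v\in\Lambda}\chi_v\geq1$ on $U$. For $v\in\Lambda$, set
\[
\varphi_v:=\chi_v\Big/\sum_{v'\in\Lambda}\chi_{v'}.
\]
The sets $U_v$ and the maps $z_v|_{U_v}$ and $\varphi_v$ satisfy (1) and (3). By \eqref{eq:ballV} and \eqref{eq:compare}, they satisfy (2) with $\lambda:=\min\{\kappa/(2L),1/4\}$. \qed

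\section{Gauges and stratifications}\label{section:compare}

The o-minimal proofs in \cite{KP2,Tham,KPV} partition the sets involved into finitely many cells with controlled derivatives, and then treat cells of every dimension in turn. Formula \eqref{eq:psi} descends from the functions used there and in \cite{DM} to measure the distance to the boundary of a cell. Our argument differs from these in two ways.

First, we never decompose the singular set. It may be a Cantor set, or a Cantor family of hypersurfaces. We only need to kill it with a gauge, and the displacements $\Phi_v$ then repair the damage wherever the gauge is small. This last step is in the spirit of the shifted dyadic grids of harmonic analysis. It is essential that we compose with the inverse of $\Phi_v$. The function $d\circ\Phi_v$ is in general still singular where $d$ is, whereas the singularities of $d\circ z_v$ have moved.

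Second, our constants depend on the porosity of a singular set, and in Theorem \ref{thm:ext} this set depends on the field $F$. So the proof gives neither bounds that depend only on $n$ and $p$ nor a linear extension operator. In the o-minimal case, such an operator is constructed by Paw\l ucki \cite{Pawlucki}. We do not know whether one exists in general.

Finally, the order of differentiability has to be finite. A semialgebraic $C^\infty$ function on $\RR$ is analytic, so its zero set cannot be $[0,\infty)$. Thus Theorem \ref{thm:zero} fails for $p=\infty$ already in the real field.

\end{document}
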